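# The Exact Second-Order Coding Rate of Large Quasi-Static MIMO Channels with Finite Constellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the second-order coding rate of the quasi-static Rayleigh fading MIMO channel with constellation-constrained inputs, when the block-length and the numbers of antennas grow together. The result covers all codes over $q$-PSK, $q\ge3$. It also covers QAM and APSK with any shaping distribution, provided each transmitted vector has a fixed composition. The converse rests on an invariance principle: the information density of a good code has asymptotically the same law as that of a random code. Random coding is therefore second-order optimal at every SNR. Outside a countable set of SNR values, the optimal error probability converges to $\Phi(r/\theta)$, where $\theta^2$ is the dispersion of a scalar Gaussian channel plus an explicit outage term.

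## I. Introduction

Wireless systems transmit symbols from a finite constellation, in short blocks, and increasingly over many antennas. The smallest error probability compatible with these three constraints is not known, even to the accuracy of a normal approximation.

For memoryless channels, the second-order coding rate was found by Strassen [1], Hayashi [2], and Polyanskiy, Poor and Verdú [3]. For a fixed number of antennas, quasi-static MIMO channels were treated in [4] and coherent block-fading channels in [5]. Hoydis, Couillet and Piantanida [6] let the block-length $n$ and the numbers $K$ and $N$ of transmit and receive antennas grow proportionally. Under a power constraint alone, and for a second-order rate $r\le0$, they bounded the optimal error probability between $\Phi(r/\theta_-)$ and $\Phi(r/\theta_+)$, with $\theta_-<\theta_+$. For $r>0$ their lower bound is $1/2$. The gap arises because the variance of the information density depends on fourth moments of the codewords, which their converse does not control. The bounds of [7] for Rayleigh-product channels have the same gap.

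The practical code examined in [6] uses QPSK, whose capacity is lower than the one around which those bounds are centered. For finite constellations, the available large-system results are of first order. The capacity was predicted by Tanaka [8] and by Guo and Verdú [9], and the real-valued formula was established rigorously in [10]–[12]. The output distribution is now a mixture of exponentially many Gaussians, so the random matrix expression for the information density used in [6], [7] is not available. To our knowledge, no second-order converse was known in this setting.

### A. Contribution and outline

We obtain the exact answer, for both signs of $r$:
$$
\mathbb P_e(r|\beta,c)=\Phi\Big(\frac r\theta\Big),\qquad 
\theta^2=V(\gamma)-\beta\log\Big(1-\frac{\gamma^2\,\mathrm{mmse}(\gamma)^2}{c}\Big).\tag{1}
$$
Here $\beta=\lim n/K$, $c=\lim N/K$, and $\gamma$ is Tanaka's effective SNR. The functions $V$ and $\mathrm{mmse}$ are the dispersion and the minimum mean-square error of the constellation on the scalar Gaussian channel.

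The main step is the converse. It is known that the output distribution of a good code is close to the capacity-achieving one [13], [14], and Tan [15] recently used this fact in a second-order converse for the Gaussian multiple-access channel. We show that here it determines the whole information spectrum. We approximate the information density by a polynomial in the codeword, estimate every power of this polynomial without bias from disjoint groups of receive antennas, and compare the estimates with those of a random code.

The evaluation of $\theta$ uses adaptive interpolation [16], increments of mutual information as in [11], and the cavity method [17]. A related central limit theorem (CLT) for a spin glass free energy appears in [18].

Section II defines the problem and Section III states the results. All proofs are in the appendices.

### Notation and definitions

Logarithms are natural, and $\Phi$ is the standard normal distribution function. We write $A^*$ for the conjugate transpose, $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_j$ for the $L^j$ norm of a random variable. The relation $u\lesssim v$ means $u\le Bv$ for a constant $B$ independent of $K$. An event is *overwhelming* if its complement has probability exponentially small in $K$.

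## II. Channel model and problem statement

The channel is
$$
y_t=Hx_t+w_t,\quad t=1,\dots,n,\qquad\text{that is,}\qquad Y=HX+W.\tag{2}
$$
The $N\times K$ matrix $H$ has i.i.d. $\mathcal{CN}(0,1/K)$ entries and is known only to the receiver. The noise $W$ is independent of $H$ and has i.i.d. $\mathcal{CN}(0,\sigma^2)$ entries. All limits are taken as
$$
K,n\to\infty,\qquad N/K\to c\in(0,\infty),\qquad n/K\to\beta\in[0,\infty).
$$
We put $s=\sqrt{nK}$.

The constellation $\mathcal A\subset\mathbb C$ is finite and invariant under multiplication by the $q$-th roots of unity, for some $q\ge3$. We call the orbits of this action *rings*. Let $p$ be a positive probability distribution on $\mathcal A$ that is constant on rings and has unit energy. Let $p_K\to p$ be constant on rings and give each ring a mass in $K^{-1}\mathbb N$. The input set $\mathcal T\subset\mathcal A^K$ consists of the vectors whose ring frequencies are those of $p_K$.

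For $q$-PSK there is one ring, so $\mathcal T=\mathcal A^K$ and there is no further constraint. For square QAM one takes $q=4$, and $p$ is the uniform or any shaping distribution.

Let $P$ be uniform on $\mathcal T$, and let $Q_H$ be the law of $Hx+w$ given $H$ when $x\sim P$. The information density of one channel use is
$$
\imath(x,H,w)=-\log\sum_{x'}P(x')\exp\frac{\|w\|^2-\|w+H(x-x')\|^2}{\sigma^2}.\tag{3}
$$
Permutations and $q$-ary rotations of the coordinates generate a group of matrices $\Pi$ that acts transitively on $\mathcal T$. Moreover $H\Pi$ has the law of $H$, and $\imath(\Pi x,H,w)=\imath(x,H\Pi,w)$. Hence $P$ achieves the ergodic capacity, and $\mathbb E[\imath\,|\,x]$ does not depend on $x$. For $x\sim P$, set
$$
I(H)=\mathbb E[\imath\,|\,H],\qquad C_{N,K}=\mathbb E\,I(H)/K .
$$

Consider also the scalar channel $\sqrt\gamma\,x_0+\zeta$, with $x_0\sim p$ and $\zeta\sim\mathcal{CN}(0,1)$. Let $\mathsf I(\gamma)$ be its mutual information and $\mathrm{mmse}(\gamma)$ its minimum mean-square error. Let $V(\gamma)$ be the expected conditional variance of its information density given $x_0$. For $\mu\ge0$, define
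$$
\ell(\mu)=\log\Big(1+\frac\mu{\sigma^2}\Big)-\frac{\mu}{\sigma^2+\mu},\qquad 
\mathcal U(\mu)=\mathsf I\Big(\frac c{\sigma^2+\mu}\Big)+c\,\ell(\mu).
$$
We call $\sigma^2$ *regular* if $\mathcal U$ has a unique minimizer.

**Theorem 1 (Capacity).** *We have $C_{N,K}\to\min\mathcal U$. All but countably many $\sigma^2$ are regular. For regular $\sigma^2$, the minimizer $m$ and the number $\gamma=c/(\sigma^2+m)$ satisfy $m=\mathrm{mmse}(\gamma)$.*

This is the formula of [8], [9]. Since [11], [12] concern real matrices, Appendix E includes a proof for our model.

**Definition 1 (Optimal error probability).** A code has $M$ equiprobable messages, a codeword in $\mathcal T^n$ for each message, and a decoder that observes $(Y,H)$. Let $\mathbb P_e^{(n)}(r)$ be the infimum of the average error probability over all codes with
$$
\log M\ge nKC_{N,K}+r\sqrt{nK}.
$$
We write $\mathbb P_e(r|\beta,c)$ for its limit, when the limit exists.

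## III. Main result

For a random matrix $X\in\mathcal T^n$ independent of $(H,W)$, define
$$
Z(X)=\frac1s\Big(\sum_{t=1}^n\imath(x_t,H,w_t)-nKC_{N,K}\Big),\qquad 
\mathsf D(X)=\mathbb E\,D\big(P_{Y|H}\,\big\|\,Q_H^{\otimes n}\big).
$$
For $b\in\mathcal A$, let $\chi_b(X)$ be the matrix with entries $\mathbb 1\{X_{it}=b\}-p_K(b)$. Note that $X=\sum_b b\,\chi_b(X)$. Finally, let $X^\sharp$ have i.i.d. columns of law $P$.

**Theorem 2 (Invariance principle).** *Let $\sigma^2>0$ be arbitrary. Suppose that $\mathsf D(X)\lesssim K$, and that $\max_b\|\chi_b(X)\|\lesssim\sqrt K$ surely. Then the Lévy distance between the laws of $Z(X)$ and $Z(X^\sharp)$ tends to zero.*

The proof is in Appendix D.

**Theorem 3 (CLT).** *If $\sigma^2$ is regular, then $Z(X^\sharp)\Rightarrow\mathcal N(0,\theta^2)$, with $\theta>0$ given by (1).*

The proof is in Appendix E. Every good code contains a large subcode that meets the hypotheses of Theorem 2. This leads to our main result.

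**Theorem 4 (Second-order coding rate).** *Let $r\in\mathbb R$.*

*(i) For every $\sigma^2>0$ and $\delta>0$,*
$$
\Pr[Z(X^\sharp)\le r-\delta]-o(1)\le\mathbb P_e^{(n)}(r)\le\Pr[Z(X^\sharp)\le r+\delta]+o(1).
$$

*(ii) If $\sigma^2$ is regular, then $\mathbb P_e(r|\beta,c)=\Phi(r/\theta)$. Equivalently, the largest code size with average error probability at most $\varepsilon\in(0,1)$ satisfies*
$$
\log M^*=nKC_{N,K}+\sqrt{nK}\,\theta\,\Phi^{-1}(\varepsilon)+o(\sqrt{nK}).
$$

The proof is in Appendix B.

**Remark 1 (Decoupling).** The decoupling principle of [9] says that each antenna sees a scalar channel of SNR $\gamma$. Formula (1) extends it to the second order. The backoff from capacity is that of $nK$ uses of this scalar channel, together with an independent Gaussian fluctuation of $nI(H)$. Part (i) also holds at phase transitions, where $\mathcal U$ has several minimizers.

**Remark 2 (Relation to Gaussian inputs).** Formally substituting a Gaussian input gives $\gamma=\delta_0(\sigma^2)$ in the notation of [6], $m=1/(1+\gamma)$, and $V=1-m^2$. Then (1) reduces to $\theta_+^2$ of [6]. This is only a consistency check, as our proofs use the finiteness of $\mathcal A$.

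**Remark 3 (Scope).** Rates are centered at the exact ergodic capacity $C_{N,K}$. We do not compute the finite-size correction to its limit. For constellations with several rings, the composition is fixed in each channel use. This costs nothing at first order (Appendix E), but a constraint imposed only per codeword is not covered.

## IV. Summary and directions for future work

On the large quasi-static Rayleigh channel, no code over the input sets considered here improves on random coding at the second order. Outside a countable set of SNR values, the optimal error probability is computed from scalar quantities. It remains to treat per-codeword constraints for QAM, to evaluate the limit law at phase transitions, and to extend the invariance principle to correlated fading and quantized receivers.

## Appendix A. Auxiliary results on information spectrum

The tools (G1)–(G6) and formulas (4)–(5) used below are collected in Appendix C.

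**Lemma 1 (Shannon's bound [3]; Verdú–Han's bound [19], [6, Lemma 1]).** *For $\delta>0$,*
$$\mathbb P_e^{(n)}(r)\le\Pr[Z(X^\sharp)\le r+\delta]+\mathrm e^{-\delta s}.$$
*If a code has $\log M\ge nKC_{N,K}+rs$ and $X$ is its transmitted codeword, then its average error probability is at least $\Pr[Z(X)\le r-\delta]-\mathrm e^{-\delta s}$.*

**Lemma 2 (Unbiased estimates).** *Fix an integer $L'\ge1$, and let $\mathcal R$ be a set of $\lfloor N/L'\rfloor$ receive antennas. There are uniformly bounded and uniformly Lipschitz functions $\varphi_b:\mathbb C\to\mathbb R$ such that the matrices $\Psi_b=\varphi_b(H_{\mathcal R}^*Y_{\mathcal R})$, defined entrywise, satisfy*
$$\mathbb E[\Psi_b|X]=\chi_b(X)\qquad\text{for all }X\in\mathcal T^n.$$
*If $\max_b\|\chi_b(X)\|\lesssim\sqrt K$, then $\|\Psi_b\|\lesssim\sqrt K$ with overwhelming probability.*

*Proof.* Let $g$ be column $i$ of $H_{\mathcal R}$. Given $g$ and $X$, the $(i,t)$ entry of $H_{\mathcal R}^*Y_{\mathcal R}$ is Gaussian. Its mean is $\|g\|^2X_{it}$ and its variance is $\|g\|^2\big(\sigma^2+(\|x_t\|^2-|X_{it}|^2)/K\big)$. Since $\|x_t\|$ is constant on $\mathcal T$, the law of this entry given $X$ depends only on $X_{it}$.

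As $K\to\infty$, these $|\mathcal A|$ laws converge to Gaussians with distinct means and a common variance. The limits are linearly independent, so they have a dual family of bounded Lipschitz functions. For finite $K$, correct this family by the inverse of a matrix tending to the identity, and subtract $p_K(b)$. This gives $\varphi_b$.

For the norm bound, consider the convex set where $\|H\|\le B$ and $\|W\|\le B\sqrt K$. It is overwhelming for large $B$. Since $\|X\|\lesssim\sqrt K$, the map $(\sqrt KH,W)\mapsto\Psi_b$ is $O(1)$-Lipschitz on this set for Frobenius norms. Compose the map with the metric projection onto the set. This changes its mean by an exponentially small amount, and (G3) and (G4) bound the spectral norm of the centered matrix. ∎

Given $(Y,H)$, draw the columns of a matrix $X'$ independently from the posteriors associated with the prior $P$, and put $W'=Y-HX'$. If $X=X^\sharp$, then $(H,X',W')$ has the law of $(H,X^\sharp,W)$. For general $X$, its divergence from this law equals $\mathsf D(X)$.

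**Lemma 3 (Spectral norms).** *For every random $X\in\mathcal T^n$ and every $b$,*
$$\mathbb E\|\chi_b(X')\|^2+\mathbb E\|\chi_b(X)\|^2\lesssim K+\mathsf D(X).$$

*Proof.* The bound for $X'$ follows from (G4) and the Donsker–Varadhan inequality.

By symmetry, $\Pr[X'_{it}=b\,|\,X]=\Lambda(X_{it},b)$ for a stochastic matrix $\Lambda$ that preserves $p_K$. Hence
$$\mathbb E[\chi_b(X')|X]=\sum_{b'}\Lambda(b',b)\chi_{b'}(X).$$
By Jensen's inequality, it suffices to show that $\Lambda^{-1}$ is bounded. For $f\in\mathbb R^{\mathcal A}$ and $x\sim P$,
$$
\sum_{b',b}p_K(b')\Lambda(b',b)f(b')f(b)=\mathbb E\big(\mathbb E[f(x_i)|y,H]\big)^2 .
$$
Lemma 2 gives an unbiased estimate of $f(x_i)$ that is bounded by $O(\|f\|)$. Its product with $\mathbb E[f(x_i)|y,H]$ has mean $\mathbb Ef(x_i)^2\gtrsim\|f\|^2$. By Cauchy–Schwarz, the quadratic form above is $\gtrsim\|f\|^2$. ∎

The next lemma adapts the argument of [14], which goes back to Augustin.

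**Lemma 4 (Good codes).** *Fix $\eta>0$. Suppose that every message of a code is decoded correctly with probability at least $\eta$, and that $\log M\ge nKC_{N,K}-O(s)$. Then $\mathsf D(X)\lesssim s$.*

*Proof.* Let $\jmath$ be the information density of $X$ relative to the code's own output law $P_{Y|H}$. Let $\mu_X$ and $v_X$ be its conditional mean and variance given $X$. Then $\mathbb E\mu_X=nKC_{N,K}-\mathsf D(X)$.

Apply (G1) and (4) to the whole block, with the code as prior. If $X''$ is a posterior sample, which has the law of $X$, then
$$
\mathbb Ev_X\lesssim s^2+K^{-1}\mathbb E\big[(\|W\|_F+s\|H\|)^2\|X-X''\|^2\big]\lesssim n\big(K+\mathsf D(X)\big).
$$
The last step uses (G3) and Lemma 3.

Put $\lambda_X=\mu_X+\sqrt{2v_X/\eta}$. By Chebyshev's inequality, each message is decoded correctly with $\jmath\le\lambda_X$ with probability at least $\eta/2$. Its decoding set therefore has $P_{YH}$-measure at least $(\eta/2)\mathrm e^{-\lambda_X}$. These sets are disjoint, so Jensen's inequality gives $\log M\le\mathbb E\lambda_X+\log(2/\eta)$. Thus $\mathsf D(X)\lesssim s+\sqrt{n(K+\mathsf D(X))}$. Since $n\lesssim s$, the claim follows. ∎

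## Appendix B. Proof of Theorem 4

The upper bound in (i) is Lemma 1.

For the lower bound, put $\pi=\Pr[Z(X^\sharp)\le r-\delta]$. Suppose that, along a subsequence, some codes of second-order rate $r$ have average error probability at most $\pi-2\eta$, with $\eta>0$ fixed. By Markov's inequality, at least a fraction $\eta$ of the messages have error probability at most $\pi-\eta$. Keep only these messages.

Lemmas 4 and 3 give $\mathbb E\max_b\|\chi_b(X)\|^2\lesssim K$ for this subcode. So at least half of its codewords satisfy $\max_b\|\chi_b(X)\|\lesssim\sqrt K$. Keep only these. Lemma 4 applies again and gives $\mathsf D(X)\lesssim s\lesssim K$ for the final subcode, which thus meets the hypotheses of Theorem 2.

The two selections reduce $\log M$ by $O(1)$. By Lemma 1 and Theorem 2, the average error probability of the final subcode is at least
$$\Pr[Z(X)\le r-\delta/2]-o(1)\ge\pi-o(1).$$
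This contradicts the bound $\pi-\eta$ and proves (i). Part (ii) follows from (i) and Theorem 3. ∎

## Appendix C. Gaussian tools and related results

For a real function $f(H,w)$, let $\partial_Hf$ and $\partial_wf$ be its Wirtinger gradients with respect to the conjugate variables. Put
$$|\nabla f|^2=2\sigma^2\|\partial_wf\|^2+2K^{-1}\|\partial_Hf\|_F^2 .$$
We use the following standard facts [20], [21].

**(G1) Poincaré inequalities.** We have $\operatorname{Var}f\le\mathbb E|\nabla f|^2$, and $\|f-\mathbb Ef\|_j\lesssim\|\,|\nabla f|\,\|_j$ for fixed $j\ge2$. If $f_{\le L}$ is the orthogonal projection of $f$ on the polynomials of degree at most $L$, then $\|f-f_{\le L}\|_2^2\le\mathbb E|\nabla f|^2/L$. On these polynomials, the $L^j$ and $L^2$ norms are equivalent with dimension-free constants (hypercontractivity).

**(G2) Covariance identity.** Let a tilde denote evaluation at a copy of $(H,w)$ with entrywise correlation $\alpha$. Then
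$$
\operatorname{Var}f=\int_0^1 2\operatorname{Re}\mathbb E\Big[\sigma^2(\widetilde{\partial_wf})^*\partial_wf+K^{-1}\operatorname{tr}(\widetilde{\partial_Hf})^*\partial_Hf\Big]d\alpha .
$$

**(G3) Concentration.** An $O(1)$-Lipschitz function of standard Gaussians is sub-Gaussian about its mean, with a bounded constant. The quantities $\|H\|$, $\|W\|/\sqrt K$ and $\|W\|_F/s$ have bounded moments and are $O(1)$ with overwhelming probability.

**(G4) Sub-Gaussian matrices.** For $x\sim P$, the vectors $\chi_b(x)$ are sub-Gaussian with a bounded constant, because their coordinates are bounded and negatively associated. Suppose a $K\times n$ matrix $A$ is such that $u^*Av$ is sub-Gaussian with a bounded constant for all unit vectors $u,v$. Then a net argument gives $\log\mathbb E\exp(\epsilon\|A\|^2)\lesssim K$ for some fixed $\epsilon>0$.

**(G5) Transportation.** A law at divergence $D$ from a product measure on $d$ coordinates can be coupled with it at expected Hamming distance at most $\sqrt{dD/2}$ (Marton). A law at divergence $D$ from a white Gaussian measure can be coupled with it at expected squared distance $O(D)$ (Talagrand).

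**(G6) Bessel's inequality.** If $\mathbb E[zz^*]\preceq B\,\mathbf I$, then $\|\mathbb E[vz^*]\|_F^2\le B\,\mathbb E\|v\|^2$.

For one channel use and any prior, let $\langle\cdot\rangle$ denote the average over a posterior sample $x'$. Let $\hat x=\langle x'\rangle$, and let $\Sigma$ be the posterior covariance. Put
$$e=x-\hat x,\qquad u=y-H\hat x,\qquad \xi=x-x',\qquad w'=y-Hx'.$$
When $x$ follows the prior, $(H,x',w')$ has the law of $(H,x,w)$. Differentiating (3) gives
$$
\sigma^2\partial_w\imath=He,\qquad \sigma^2\partial_H\imath=\langle w'\xi^*\rangle=ue^*+H\Sigma.\tag{4}
$$
In particular, $|\nabla\imath|^2\lesssim K\|H\|^2+\|w\|^2$. Averaging (4) under the prior $P$ gives
$$
\sigma^2\partial_HI(H)=H\mathsf M^P,\qquad \mathsf M^P=\mathbb E[ee^*|H]\preceq O(1)\,\mathbf I.\tag{5}
$$
Thus $\mathbb E|\nabla I|^2\lesssim1$. By (G1), the variance of $Z(X^\sharp)$ is bounded, so this sequence is tight.

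**Lemma 5 (Random projections, cf. [22]).** *Let $v,v'$ be conditionally i.i.d. given some data, with $\|v\|^2/K\to\mu$ and $v^*v'/K\to0$ in probability. Let $h$ be an independent row vector with i.i.d. $\mathcal{CN}(0,1/K)$ entries. Then the law of $hv$ given $h$ and the data converges weakly to $\mathcal{CN}(0,\mu)$, in probability.*

*Proof.* The pair $(hv,hv')$ converges to two independent $\mathcal{CN}(0,\mu)$ variables. So the conditional expectation of any bounded continuous function of $hv$ has the required limiting mean and a vanishing variance. ∎

## Appendix D. Proof of Theorem 2

**Outline of the proof.** Step 1 expands functions of the input and the fading into polynomials. Step 2 removes the noise. Step 3 removes the terms of high degree and of degree one. Steps 4 and 5 show that the remaining polynomial has the same moments under $X$ and $X^\sharp$.

Steps 1–3 apply to both $X$ and $X^\sharp$. Indeed $\mathsf D(X^\sharp)=0$, and (G4) shows that $\|\chi_b(X^\sharp)\|/\sqrt K$ has bounded moments and is $O(1)$ with overwhelming probability.

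### Step 1: Polynomial expansion

Call $\phi(x,H)$ *admissible* if $\phi(\Pi x,H)=\phi(x,H\Pi)$ and $\mathbb E|\nabla\phi(x,\cdot)|^2\lesssim K$. Define
$$d(x,H)=\mathbb E_w\imath,\qquad v(x,H)=\operatorname{Var}_w\imath .$$
By (4), $d$ is admissible. So is $v/\sqrt K$, because $v\lesssim K\|H\|^2$ and $|\nabla v|^2\le4v\,\mathbb E_w|\nabla\imath|^2$.

Fix $L$, and expand an admissible $\phi$ in Hermite polynomials of the entries of $H$. For $B\subset\{1,\dots,K\}$, let $\phi_B$ collect the terms of degree at most $L$ that involve exactly the columns in $B$. Two elements of $\mathcal T$ that agree on $B$ are related by some $\Pi$ that acts trivially on $B$. Hence $\phi_B$ depends on $x$ only through $x_B$, and
$$\phi_{\le L}(x,H)=\sum_{|B|\le L}\phi_B(x_B,H).$$

Terms with different $B$ are orthogonal in $L^2(H)$. The squared norms of those with $B\neq\emptyset$ sum to at most $\operatorname{Var}\phi\lesssim K$. Choose $x\in\mathcal T$ in which every symbol occurs $\gtrsim K$ times. Each multiset of $k$ symbols then occurs as $x_B$ for $\gtrsim K^k$ sets $B$, all giving the same norm. Therefore
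$$
\|\phi_B(b,\cdot)\|_2^2\lesssim K^{1-|B|}\qquad(B\ne\emptyset,\ b\in\mathcal A^B).\tag{6}
$$

Substituting $\mathbb 1\{x_j=b\}=p_K(b)+\chi_b(x)_j$ gives $\phi_{\le L}=\sum_{k=0}^L\phi^{(k)}$, where
$$
\phi^{(k)}(x,H)=\sum_{|J|=k}\sum_{b\in\mathcal A^J}A_{J,b}(H)\prod_{j\in J}\chi_{b_j}(x)_j .
$$
Here $A_{J,b}$ is the sum over $B\supseteq J$ of $\phi_B$, with $x_J=b$ and the other symbols averaged independently under $p_K$. Each $B$ has boundedly many subsets, and each $J$ lies in $O(K^{j-k})$ sets of size $j$. Orthogonality and (6) thus give, for $k\ge1$ and any numbers $\mathsf a_{J,b}$,
$$
\Big\|\sum_{|J|=k,\,b}\mathsf a_{J,b}A_{J,b}\Big\|_2^2\lesssim K^{1-k}\sum_{J,b}|\mathsf a_{J,b}|^2.\tag{7}
$$

For a family $\Psi=(\Psi_{l,b})_{l\le L,\,b\in\mathcal A}$ of $K\times n$ matrices with bounded entries, define
$$
T_k(\Psi)=\sum_{J=\{j_1<\dots<j_k\}}\sum_{b\in\mathcal A^k}A_{J,b}(H)\sum_{t=1}^n\prod_{l=1}^k(\Psi_{l,b_l})_{j_lt}.
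$$
When $\Psi_{l,b}=\chi_b(X)$ for all $l$, this equals $\sum_t\phi^{(k)}(x_t,H)$, and we write it $T_k(X)$.

Let $k\ge2$, take $l\ne l'$ in $\{1,\dots,k\}$, and fix all indices except $j_l$ and $j_{l'}$. The sum over $t$ is then an entry of $\Psi_{l,b_l}\Delta\Psi_{l',b_{l'}}^{\mathsf T}$, with $\Delta$ a bounded diagonal matrix. So (7) gives
$$
\|T_k(\Psi)\|_{L^2(H)}\lesssim K^{-1/2}\max_b\|\Psi_{l,b}\|_F\,\max_b\|\Psi_{l',b}\|.\tag{8}
$$
For $k=1$, (7) gives $\|T_1(X)\|_{L^2(H)}\lesssim\sqrt n\max_b\|\chi_b(X)\|$. Hence $\|T_k(X)\|_2\lesssim s$ for all $k\ge1$.

### Step 2: The noise

Apply Step 1 to $\phi=v/\sqrt K$. By (G1) and the triangle inequality,
$$
\Big\|\frac1{nK}\sum_tv(x_t,H)-\frac{\phi^{(0)}(H)}{\sqrt K}\Big\|_2\le O(L^{-1/2})+o(1),
$$
where the first constant is independent of $L$. The same bound holds for $X^\sharp$. Take the conditional expectation of the latter given $H$, and let $L\to\infty$. It follows that
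$$\frac1{nK}\sum_tv(x_t,H)-\bar v(H)\to0\quad\text{in }L^2,\qquad \bar v(H)=\frac1K\,\mathbb E_{x\sim P}\,v(x,H).$$

Given $(X,H)$, the variables $\imath(x_t,H,w_t)-d(x_t,H)$ are independent and centered. Their third absolute moments are $O(\|H\|^3K^{3/2})$. Put
$$S(X)=\sum_t\big(d(x_t,H)-I(H)\big).$$
Lyapunov's estimate gives, for real $\omega$,
$$
\mathbb E[\mathrm e^{\mathrm i\omega Z(X)}|X,H]=\exp\Big(\mathrm i\omega\,\frac{n(I(H)-KC_{N,K})+S(X)}s-\frac{\omega^2\bar v(H)}2\Big)+o_P(1).
$$
Since $Z(X^\sharp)$ is tight, the theorem follows from Lévy's continuity theorem once we prove
$$
\mathbb E[\mathrm e^{\mathrm i\omega S(X)/s}|H]-\mathbb E[\mathrm e^{\mathrm i\omega S(X^\sharp)/s}|H]\to0\quad\text{in probability.}\tag{9}
$$

### Step 3: Terms of high degree and of degree one

From now on $\phi=d$. By (4),
$$\partial_HS=\sigma^{-2}\,\mathbb E[W'(X-X')^*|X,H]-n\,\partial_HI .$$
We have $\|W'\|_F\lesssim\|W\|_F+s\|H\|$, and Lemma 3 gives $\mathbb E\|X-X'\|^2\lesssim K$. With (G3) and (5), this yields $\mathbb E|\nabla S|^2\lesssim s^2$. By (G1),
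$$
S(X)=\sum_{k=1}^L\big(T_k(X)-\mathbb E[T_k(X^\sharp)|H]\big)+O_{L^2}(s/\sqrt L),\tag{10}
$$
with a constant independent of $L$.

We claim that $\|T_1(X)\|_2=o(s)$. Fix $b,b_0\in\mathcal A$ and put $f=\mathbb 1_b/p_K(b)-\mathbb 1_{b_0}/p_K(b_0)$. For $x\sim P$, define
$$\Theta_i(H)=\mathbb E[f(x_i)\,\imath\,|\,H],$$
which has mean zero. Let a dagger denote a conditionally independent copy of $(x,x',w')$ given $H$. By (G1) and (4),
$$
\sum_i\|\Theta_i\|_2^2\lesssim\frac1K\,\mathbb E\Big[\Big|\sum_if(x_i)f(x_i^\dagger)\Big|\,\big|w'^*w'^\dagger\big|\,\big|\xi^*\xi^\dagger\big|\Big]\lesssim\sqrt K .
$$
Indeed, given $H$, each of the vectors $(f(x_i))_i$, $w'$, $x$ and $x'$ is centered and sub-Gaussian. Each of the three factors therefore has $L^3$ norm $O(\sqrt K)$. By symmetry, $\|\Theta_i\|_2^2\lesssim K^{-1/2}$.

Under $P$ conditioned on $x_i$, any $L$ other coordinates have a law within $O(1/K)$ of the product of $p_K$. By (6) and orthogonality, $(\Theta_i)_{\le L}$ therefore differs from $A_{\{i\},b}-A_{\{i\},b_0}$ by a term of squared norm $O(1/K)$. Thus
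$$\|A_{\{i\},b}-A_{\{i\},b_0}\|_2^2\lesssim K^{-1/2}.$$

Since $\sum_b\chi_b=0$, we may replace $A_{\{i\},b}$ by this difference in $T_1$. The difference involves only sets $B$ that contain $i$, and each $B$ has at most $L$ elements. Orthogonality gives
$$
\|T_1(X)\|_2^2\lesssim K^{-1/2}\,\mathbb E\sum_{i,b}\Big(\sum_t\chi_b(X)_{it}\Big)^2\lesssim K^{-1/2}s^2 ,
$$
which proves the claim.

By (10), it now suffices to prove (9) with $S$ replaced by $T=\sum_{k=2}^LT_k$, for each fixed $L$.

### Step 4: Coupling of the outputs

Let $(H_1,W_1)$ be an auxiliary copy of $(H,W)$. We construct $(X,H_1,Y)$ and $(X^\sharp,H_1,Y^\sharp)$ on one probability space, each following the channel law (2), such that
$$
\mathbb E\|Y-Y^\sharp\|_F^2=o(s^2).\tag{11}
$$

Form $X'$ and $W'$ from $(Y,H_1)$ as in Appendix A, and condition on $H_1$. We have $P\le K^{O(1)}p_K^{\otimes K}$. So the laws of $X'$ and $X^\sharp$ are at mean divergence $O(K+n\log K)=o(s^2)$ from the product measure $p_K^{\otimes nK}$. By (G5), they can be coupled at expected Hamming distance $o(s^2)$.

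Given $(H_1,X')$, the law of $W'$ is at mean divergence at most $\mathsf D(X)$ from the noise law. By (G5), we can couple it with a noise matrix $W^\sharp$ that is independent of $(H_1,X',X^\sharp)$, with $\mathbb E\|W'-W^\sharp\|_F^2\lesssim K$.

Set $Y^\sharp=H_1X^\sharp+W^\sharp$. Then $Y-Y^\sharp=H_1(X'-X^\sharp)+W'-W^\sharp$, and (11) follows from (G3). We take the whole construction independent of $H$.

### Step 5: Comparison of moments

Fix $j\ge1$. In the auxiliary channel, choose $jL$ disjoint groups of $\lfloor N/(jL)\rfloor$ receive antennas, indexed by pairs $(\nu,l)$ with $\nu\le j$ and $l\le L$. Let $\Psi^\nu_{l,b}$ be the estimate of Lemma 2 computed from group $(\nu,l)$ of $(H_1,Y)$. Define $\Psi^{\sharp\nu}_{l,b}$ in the same way from $(H_1,Y^\sharp)$.

The groups are independent given $X$, and each monomial of $\prod_\nu T(\Psi^\nu)$ uses each group at most once. Therefore
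$$
\mathbb E[T(X)^j|H]=\mathbb E\Big[\prod_{\nu=1}^jT(\Psi^\nu)\Big|H\Big],
$$
and the same identity holds for $X^\sharp$.

By Lemma 2, all these estimates have spectral norm $O(\sqrt K)$ on an overwhelming event. The complement is negligible, because their entries are bounded. By (11) and the Lipschitz property,
$$\mathbb E\|\Psi^\nu_{l,b}-\Psi^{\sharp\nu}_{l,b}\|_F=o(s).$$
On the overwhelming event, (8) and hypercontractivity show that $T(\Psi^\nu)$ and $T(\Psi^{\sharp\nu})$ have $L^j(H)$ norm $O(s)$. Replacing the matrices one at a time in (8) also gives
$$
\|T(\Psi^\nu)-T(\Psi^{\sharp\nu})\|_{L^j(H)}\lesssim\max_{l,b}\|\Psi^\nu_{l,b}-\Psi^{\sharp\nu}_{l,b}\|_F .
$$
By Hölder's inequality,
$$
\mathbb E\,\Big|\mathbb E[T(X)^j|H]-\mathbb E[T(X^\sharp)^j|H]\Big|=o(s^j).\tag{12}
$$

Given $H$, the variable $T(X^\sharp)$ is a sum of $n$ i.i.d. terms. By (7) and hypercontractivity, each term has $L^j$ norm $O(\sqrt K)$. The conditional cumulants of $T(X^\sharp)/s$ of order $j\ge3$ are thus $O_P(n^{1-j/2})$. Its conditional mean and variance are tight, by (8).

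With (12), the conditional moments of both $T(X)/s$ and $T(X^\sharp)/s$ are within $o_P(1)$ of those of one Gaussian law with tight parameters. Expanding the exponential to a large even order shows that their conditional characteristic functions differ by $o_P(1)$. This proves (9) and the theorem. ∎

## Appendix E. Proofs of Theorems 1 and 3

We work with one channel use. Unless stated otherwise, $x$ now has i.i.d. entries of law $p$. The rows of $H$ are denoted $h_a$ and its columns $g_i$.

### A. Preliminaries

Consider any prior on $\mathcal A^K$, possibly with side information about $x$ on which everything is conditioned. Observe $a\lesssim K$ receive antennas, together with $z_\lambda=\lambda x+\mathsf B_\lambda$. Here $\mathsf B$ is a standard complex Brownian motion and $\lambda$ is bounded. Let $\mathcal I_a(\lambda)$ be the mutual information given $H$, and let $\mathcal E_a(\lambda)=\mathbb E\|e\|^2/K$. The I-MMSE relations [23] give
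$$\mathcal I_a'=K\mathcal E_a,\qquad -K\mathcal E_a'\ge\mathbb E\|\Sigma\|_F^2 .$$

**Lemma 6.** *For $0<\delta\le1$, put $\Delta=\mathcal E_a(\lambda)-\mathcal E_a(\lambda+\delta)$. Then*
$$\mathbb E\|\Sigma\|_F/K\lesssim\Delta+(\delta K)^{-1/2}.$$
*For the i.i.d. prior, we also have*
$$\mathbb E\,\big|\|e\|^2/K-\mathcal E_a(\lambda)\big|\lesssim\sqrt\Delta+\delta^{-1}K^{-1/4}.$$

*Proof.* Some $\lambda'\in[\lambda,\lambda+\delta]$ has $\mathbb E\|\Sigma_{\lambda'}\|_F^2\lesssim K/\delta$. The matrix $\Sigma_\lambda$ is a conditional expectation of $\Sigma_{\lambda'}$ plus a positive semidefinite matrix of expected trace at most $K\Delta$. This gives the first bound.

The information density $\imath_\lambda$ of the observations satisfies [24]
$$
\imath_{\lambda+\delta}-\imath_\lambda=\int_\lambda^{\lambda+\delta}\|e_{\lambda'}\|^2d\lambda'+2\operatorname{Re}\int_\lambda^{\lambda+\delta}e_{\lambda'}^*\,d\mathsf B_{\lambda'} .
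$$
The stochastic integral has variance $O(K)$, and $\mathbb E\|e_{\lambda'}-e_\lambda\|^2\le K\Delta$. So the second bound follows from $\operatorname{Var}\imath_\lambda\lesssim K^{3/2}$, which we now check.

Given $x$, the variance is $O(K)$ by (G1). The function $\mathbb E[\imath_\lambda|x]$ is permutation invariant, and differentiation in $x$ shows that it is $O(\sqrt K)$-Lipschitz. Two independent inputs can be permuted so that their expected squared distance is $O(\sqrt K)$. This function therefore has variance $O(K^{3/2})$. ∎

### B. Proof of Theorem 1

The increment $\mathcal I_{a+1}-\mathcal I_a$ is the expected mutual information of a scalar Gaussian channel with input $h_{a+1}(x'-\hat x)$. Hence
$$
0\le\log\big(1+\mathcal E_a(\lambda)/\sigma^2\big)-\big(\mathcal I_{a+1}(\lambda)-\mathcal I_a(\lambda)\big)\le\varpi(\epsilon).\tag{13}
$$
Here $\epsilon$ is the sum of the two quantities bounded in Lemma 6, and $\varpi$ is a bounded function, independent of $K$, with $\varpi(0+)=0$. The left inequality follows from Gaussian maximum entropy and Jensen's inequality. For the right one, take any sequence with $\epsilon\to0$ and $\mathcal E_a(\lambda)$ convergent. Then apply Lemma 5, the lower semicontinuity of mutual information, and Fatou's lemma.

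Given $\lambda_N$ and $\mu_1,\dots,\mu_N\geq0$, define
$$\lambda_{a-1}=\lambda_a+\frac1{K(\sigma^2+\mu_a)},\qquad \Delta_a=\mathcal E_{a-1}(\lambda_a)-\mathcal E_{a-1}(\lambda_a+\delta).$$
For large $K$, (13) and the concavity of $\mathcal I_{a-1}$ give two bounds on $\mathcal I_a(\lambda_a)-\mathcal I_{a-1}(\lambda_{a-1})$:

- If $\mu_a=\mu$ is constant, it is at most $\ell(\mu)+\Delta_a/\sigma^2$.
- If $\mu_a=\mathcal E_{a-1}(\lambda_a)$, it is at least $\ell(\mu_a)-\varpi(\epsilon_a)$, where $\epsilon_a$ is the value of $\epsilon$ at $(a-1,\lambda_a)$.

In both cases $\lambda_a$ is a function of $\lambda_N$ with derivative at least one. If $\lambda_N$ is uniform on $[\lambda,\lambda+\eta]$, then $\lambda_a$ has density at most $1/\eta$, so $\Delta_a$ has mean at most $\delta/\eta$.

Now sum over $a$, using $\mathcal I_0=K\mathsf I$ and the convexity of $\ell$ as a function of $1/(\sigma^2+\mu)$. Let $K\to\infty$, then $\delta\to0$, then $\eta\to0$. We obtain, for all $c>0$ and $\lambda\ge0$,
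$$
\frac{\mathcal I_N(\lambda)}K\to\min_{\mu\ge0}\Big\{\mathsf I\Big(\lambda+\frac c{\sigma^2+\mu}\Big)+c\,\ell(\mu)\Big\}.\tag{14}
$$
Differentiation in $\mu$ shows that every minimizer lies in $(0,1)$ and equals the MMSE at the corresponding SNR.

To pass to the prior $P$, change a minimal, randomly chosen set of coordinates of $x$ to obtain $x^P\sim P$. The difference $\varsigma=x-x^P$ has $o(K)$ nonzero entries on average, and hence entropy $o(K)$. Given $\varsigma$, the two estimation problems are identical. Conditioning on $\varsigma$ changes each mutual information by at most its entropy. So (14) holds for both priors, with or without the side information $\varsigma$. It also holds for the i.i.d. prior with one symbol $x_i$ revealed.

Finally, at a minimizer $\mu$ we have $\partial_{\sigma^2}\mathcal U=-c\mu/(\sigma^2(\sigma^2+\mu))$, which is strictly monotone in $\mu$. Two distinct minimizers therefore force unequal one-sided derivatives of $\min\mathcal U$ in $\sigma^2$. This can occur at only countably many points. ∎

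### C. Convergence of the estimation error

From now on $\sigma^2$ is regular. We claim that, in each of the systems just listed,
$$
\mathcal E_N(0)\to m,\qquad\mathbb E\|\Sigma\|_F=o(K).\tag{15}
$$

Let $\delta>0$ and $a/K\to c'$. By concavity, the limit points of $\mathcal E_a(\delta)$ lie between the one-sided $\lambda$-derivatives of the limit (14) at $(c',\delta)$. These derivatives are minimizers in (14). By regularity, they tend to $m$ as $(c',\delta)\to(c,0)$. In particular, $\liminf\mathcal E_N(0)\ge m$.

For the reverse bound, the chain rule gives
$$\sum_aI(y_{a+1};z_\delta\,|\,y_1,\dots,y_a,H)\lesssim K\delta .$$
So some $a\in[N-\sqrt\delta K,N)$ has a term that is $O(\sqrt\delta)$. The difference $\mathcal E_a(0)-\mathcal E_a(\delta)$ is the mean-square change in the prediction of $y_{a+1}$ caused by observing $z_\delta$. Since $y_{a+1}$ has a bounded fourth moment, Pinsker's inequality and Cauchy–Schwarz bound this change by $O(\delta^{1/4})$. Thus
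$$\mathcal E_N(0)\le\mathcal E_a(0)\le\mathcal E_a(\delta)+O(\delta^{1/4}).$$
Letting $\delta\to0$ proves the first limit in (15). Lemma 6 gives the second, and also gives $\|e\|^2/K\to m$ in probability.

Let the superscript $(a)$ indicate removal of receive antenna $a$. Let $[i]$ indicate that $x_i$ is revealed, and let $P$ indicate the coupled system with input $x^P$. For nested observations, the mean-square distance between the estimates equals the difference of the errors. Hence (15) gives
$$
\mathbb E\|e-e^{(a)}\|^2+\mathbb E\|e-e^{[i]}\|^2+\mathbb E\|e-e^P\|^2=o(K).\tag{16}
$$
For the last term, compare both systems with the one in which $\varsigma$ is revealed.

### D. The cavity equations

Put $\tau=\sigma^2/(\sigma^2+m)$. The residual $u_a$ is the mean of
$$w_a'=w_a+h_ae^{(a)}-h_a(x'-\hat x^{(a)})$$
under the posterior of system $(a)$, reweighted by $\exp(-|w_a'|^2/\sigma^2)$. By Lemma 5 and (15), the term $h_a(x'-\hat x^{(a)})$ is asymptotically $\mathcal{CN}(0,m)$ under that posterior. Since fourth moments are bounded, we get in $L^2$
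$$
u_a=\tau(w_a+h_ae^{(a)})+o(1),\qquad h_ae=\tau h_ae^{(a)}-(1-\tau)w_a+o(1).\tag{17}
$$

Take a second system with the same $x$ and with $(\tilde H,\tilde w)$ as in (G2). Put $\mathsf q=\tilde e^*e/K$. Then, in probability,
$$
\frac{\tilde u^*u}K=c\alpha\tau^2(\sigma^2+\mathsf q)+o(1),\qquad
\frac{(\tilde H\tilde e)^*He}K=c\alpha\big(\tau^2\mathsf q+(1-\tau)^2\sigma^2\big)+o(1).\tag{18}
$$
To see this, multiply either left side by a bounded continuous function of the three normalized inner products, and take expectations. By exchangeability, one may keep a single row $a$. By (16), removing that row changes the test function by $o_P(1)$. Now insert (17) and integrate over row $a$ of both systems. As the test function is arbitrary, (18) follows. For $\alpha=1$, it gives $\|u\|^2/K\to\gamma\sigma^4$ and $\|He\|^2/K\to cm\tau$.

Next, the posterior probability of the symbol $b$ at antenna $i$ is proportional to
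$$
p(b)\Big\langle\exp\frac{\|w'\|^2-\|w'+g_i(x_i-b)\|^2}{\sigma^2}\Big\rangle^{[i]},\qquad w'=u^{[i]}-H(x'-\hat x^{[i]}).
$$
The vector $w'$ of system $[i]$ is independent of $(g_i,x_i)$. By Lemma 5, (15), (16) and (18), the term $g_i^*H(x'-\hat x^{[i]})$ is asymptotically $\mathcal{CN}(0,cm\tau)$. Its exponential moments are bounded when the remaining columns of $H$ have bounded spectral norm.

Put $\zeta_i=g_i^*u^{[i]}/(\sigma^2\sqrt\gamma)$. Using $\|g_i\|^2\to c$ and $c/\sigma^2-cm\tau/\sigma^4=\gamma$, we find that the posterior is asymptotically proportional to $p(b)\exp(-|\sqrt\gamma(x_i-b)+\zeta_i|^2)$. This is the posterior of the scalar channel. If $\psi(x_0,\zeta)$ denotes the scalar estimation error, then in $L^2$
$$
e_i=\psi(x_i,\zeta_i)+o(1).\tag{19}
$$

### E. The dispersion term

Define $\mathsf k(\rho)=\mathbb E\,\psi(x_0,\zeta)\overline{\psi(x_0,\tilde\zeta)}$, where $\zeta,\tilde\zeta$ are standard, jointly circular Gaussians with correlation $\rho$. The Hermite expansion shows that $\mathsf k$ is a power series in $\rho$ and $\bar\rho$ with nonnegative coefficients, and $\mathsf k(1)=m$. Along the real axis,
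$$\mathsf k'(1)=\mathbb E\big(|\partial_\zeta\psi|^2+|\partial_{\bar\zeta}\psi|^2\big)=-\gamma\,\mathrm{mmse}'(\gamma).$$
The inequality $\mathcal U''(m)\ge0$ states that this quantity is at most $\sigma^2+m$. So the function
$$G=\frac{\sigma^2+\mathsf k}{\sigma^2+m}$$
satisfies $G(1)=1$ and $G'(1)\le1$. It is therefore 1-Lipschitz on the unit disc, and $\rho/G(\rho)$ is nondecreasing from $0$ to $1$ on $[0,1]$.

By (18), given the two systems $[i]$, the pair $(\zeta_i,\tilde\zeta_i)$ is Gaussian with asymptotically unit variances and correlation $\rho=\alpha^2(\sigma^2+\mathsf q)/(\sigma^2+m)$. The test function argument, applied to (19), gives $\mathsf q=\mathsf k(\rho)+o_P(1)$. Thus
$$\rho=\alpha^2G(\rho)+o_P(1).$$
For $\alpha<1$ the map $\alpha^2G$ is a contraction, so $\rho$ converges to its unique fixed point, which is real.

Apply (G2) conditionally on $x$, using (4) and (18). The term $H\Sigma$ is negligible by (15). Dominated convergence and the substitution $\alpha^2=\rho/G(\rho)$ give
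$$
\begin{aligned}
\frac{\mathbb E\operatorname{Var}(\imath|x)}K&\to\int_0^1\frac{2c\alpha\,(\mathsf k^2+2\sigma^2\mathsf k+m^2)}{(\sigma^2+m)^2}\,d\alpha\\
&=c\int_0^1\Big(G^2+\frac{m-\sigma^2}{m+\sigma^2}\Big)\,d\Big(\frac\rho G\Big)=2\gamma\int_0^1\mathsf k(\rho)\,d\rho .
\end{aligned}
$$
The last equality uses $\int_0^1(G-\rho G')\,d\rho=2\int_0^1G\,d\rho-1$. The scalar information density has gradient $\sqrt\gamma\,\psi$ in $\bar\zeta$. So (G2) for the scalar channel identifies the last expression as $V(\gamma)$, and shows that it is positive.

By (4), (15) and (16), $\mathbb E|\nabla(\imath-\imath^P)|^2=o(K)$. Hence $\operatorname{Var}\imath^P/K\to V(\gamma)$.

Put $\mathcal V(H)=\operatorname{Var}(\imath^P|H)$. In the system with prior $P$,
$$\sigma^2\partial_H\mathcal V=2\,\mathbb E[(\imath^P-I(H))\,w'\xi^*|H].$$
Applying (G6) with $z=w'$ gives $|\nabla\mathcal V|^2\lesssim\mathcal V$, and so $\operatorname{Var}\mathcal V\lesssim K$. Since $\operatorname{Var}I(H)\lesssim1$, we conclude that
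$$
\mathcal V(H)/K\to V(\gamma)\quad\text{in probability.}\tag{20}
$$

### F. The outage term

Let $\mathsf M=\mathbb E[ee^*|H]=\mathbb E[ex^*|H]$, and define $\mathsf M^{(a)}$ and $\mathsf M^{[i]}$ likewise. By (G6) and (16), these matrices and $\mathsf M^P$ are at mean squared Frobenius distance $o(K)$ from $\mathsf M$. Let $\mathbf 1_i$ be the $i$-th unit row vector. We show that, with errors vanishing in mean square norm,
$$
h_a\mathsf M=\tau h_a\mathsf M^{(a)}+o(1),\qquad 
\mathbf 1_i\mathsf M=m\big(\mathbf 1_i-g_i^*H\mathsf M^{[i]}/\sigma^2\big)+o(1).\tag{21}
$$

The first relation follows from (17) and (G6).

For the second, (19) and (G6) allow us to replace $e_i$ by $\mathbb 1_\Omega\,\psi(x_i,\hat\zeta)$, where
$$\Omega=\{\|u^{[i]}\|^2\ge K\gamma\sigma^4/2\},\qquad \hat\zeta=\sqrt K\,g_i^*u^{[i]}/\|u^{[i]}\| .$$
Gaussian integration by parts gives $\mathbb E\psi\bar\zeta=-\sqrt\gamma\,m$ and $\mathbb E\psi\zeta=-\sqrt\gamma\,\mathbb E\psi^2$. The latter vanishes by rotational symmetry, because $q\ge3$. Therefore
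$$\mathbb E_{x_0}\psi(x_0,\zeta)=-\sqrt\gamma\,m\zeta+\psi_2(\zeta),$$
where $\psi_2$ has only Hermite components of order at least two.

Let a dagger denote a conditionally independent copy given $H$. Integrating first over $g_i$ gives
$$
\mathbb E\big\|\mathbb E[\mathbb 1_\Omega\psi_2(\hat\zeta)\,x_{-i}^*|H]\big\|^2\lesssim K^{-2}\,\mathbb E\big[|x_{-i}^*x_{-i}^\dagger|\,|u^{[i]*}u^{[i]\dagger}|^2\big]\lesssim K^{-1/2}.
$$
Here we used that $u^{[i]}$, a conditional expectation of $w$, is sub-Gaussian given $H$. The linear term contributes $-m\,g_i^*H\mathsf M^{[i]}/\sigma^2+o(1)$, because $\mathbb E[u^{[i]}x^*|H]=H\mathsf M^{[i]}$. For the diagonal entry, the function $\mathbb E_{x_0}[\psi(x_0,\zeta)\bar x_0]-m$ has mean zero. The same calculation bounds the mean square of its contribution by $O(K^{-1}\mathbb E|u^{[i]*}u^{[i]\dagger}|)=o(1)$. This proves (21).

Put $\gamma_0=1/m-\gamma$. It is at least one, since $m\le1/(1+\gamma)$. Define
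$$R=(\gamma_0\mathbf I+H^*H/\sigma^2)^{-1}.$$
Let $R^{(a)}$ omit row $a$ of $H$, and let $R^{[i]}$ omit column $i$ and be padded with zeros. Both differ from $R$ by matrices of bounded rank and norm.

The number $m$ solves the Marchenko–Pastur equation $1/m=\gamma_0+c/(\sigma^2+m)$. Hence $R_{ii}\to m$ and $h_aR^{(a)}h_a^*\to m$. The Sherman–Morrison and Schur complement formulas then show that $R$ also satisfies (21).

Define
$$\mathsf x=\mathbb E\|\mathsf M-R\|_F^2/K,\qquad\mathsf y=\mathbb E\|H(\mathsf M-R)\|_F^2/K .$$
Subtract the relations (21) for $\mathsf M$ and $R$, take squared norms, and integrate over $h_a$ and $g_i$. This gives
$$
\mathsf y=c\tau^2\mathsf x+o(1),\qquad\mathsf x=m^2\mathsf y/\sigma^4+o(1).
$$
The product of the two coefficients is $\gamma^2m^2/c=\gamma m\cdot m/(\sigma^2+m)<1$. Since $\mathsf x$ is bounded, both $\mathsf x$ and $\mathsf y$ tend to zero.

The function $I_{\rm G}(H)=\log\det(\mathbf I+H^*H/(\gamma_0\sigma^2))$ has gradient $HR/\sigma^2$. By (5) and (G1), $\operatorname{Var}(I-I_{\rm G})\to0$.

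We now use the CLT of [25]. For $z>0$, the centered variable $\log\det(\mathbf I+H^*H/z)$ is asymptotically normal with variance
$$-\log\Big(1-\frac{\delta_0^2}{c(1+\delta_0)^2}\Big),$$
where $\delta_0>0$ solves $\delta_0=c/(z+1/(1+\delta_0))$. For $z=\gamma_0\sigma^2$, the solution is $\delta_0=\gamma/\gamma_0$, and $\delta_0/(1+\delta_0)=\gamma m$. Therefore
$$
I(H)-KC_{N,K}\Rightarrow\mathcal N\big(0,-\log(1-\gamma^2m^2/c)\big).\tag{22}
$$

### G. Proof of Theorem 3

Given $H$, the information densities of the columns of $X^\sharp$ are i.i.d., with mean $I(H)$ and variance $\mathcal V(H)$. By (G1), their centered fourth moments are $O_P(K^2)$. Lyapunov's theorem and (20) show that the conditional law of
$$Z(X^\sharp)-\sqrt{n/K}\,\big(I(H)-KC_{N,K}\big)$$
converges in probability to $\mathcal N(0,V(\gamma))$. Combining this with (22) gives the variance (1). ∎
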